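# Discontinuous breakdown of the Meissner effect in interacting bosonic ladders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Meissner phase of the Bose–Hubbard flux ladder can end in a first-order quantum phase transition into a vortex crystal. For every integer $q\ge3$ there is a range of interactions, at large but finite filling and flux close to $\pi$, in which lowering the rung coupling leads directly to a lattice with one vortex per $q$ plaquettes. At the transition the chiral current drops to the fraction $1-2/q$ of its saturated value, and the rung currents acquire true long-range order. The ranges follow from an explicit recurrence and accumulate at a critical interaction, where the period diverges. The proof treats the full quantum Hamiltonian in the thermodynamic limit. It needs neither a spectral gap nor the absence of a sign problem.

---

How magnetic flux enters a superconductor depends on the force between vortices. Repelling vortices enter one at a time. Vortices that attract at some distance enter abruptly as a lattice of finite spacing, as in niobium [1]. The smallest lattice on which neutral bosons can show such behaviour is a two-leg ladder in an artificial gauge field. Atala *et al.* [2] observed its Meissner and vortex regimes and described them with non-interacting particles, for which the chiral current is continuous at the transition. Strongly interacting Meissner phases have since been realized [3].

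Interactions have been treated by approximate and numerical methods. In the classical Josephson ladder vortices repel and enter continuously [4], and bosonization also gives a continuous transition [5]. Variational mean-field theories contain discontinuous phase boundaries [6]. Density-matrix renormalization finds vortex lattices of density $1/2$, $1/3$ and $1/4$ [7,8]. It also finds a jump between the Meissner phase and a vortex liquid that may be of first order [8] and, with nearest-neighbour repulsion, a direct transition to a density wave [9]. To our knowledge, no published work proves either a Meissner–vortex transition or vortex-lattice order in the superfluid regime of the quantum model.

Here we prove both, and we determine which lattice appears. The Hamiltonian is that of Ref. [2], in the leg gauge and with on-site repulsion:

$$
\begin{aligned}
H=&-J\sum_l\big(e^{-i\phi/2}a_l^\dagger a_{l+1}+e^{i\phi/2}b_l^\dagger b_{l+1}+\text{h.c.}\big)-K\sum_l\big(a_l^\dagger b_l+\text{h.c.}\big)\\
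&+\frac U2\sum_l\big(a_l^{\dagger2}a_l^2+b_l^{\dagger2}b_l^2\big)-\mu\sum_l\big(a_l^\dagger a_l+b_l^\dagger b_l\big).
\end{aligned}\tag{1}
$$

We set $\hbar=1$ and use the parameters

$$
\mu=U(n-2)-K,\qquad t=\frac{\pi-\phi}{2},\qquad \Gamma=\frac{Un\,t^3}{J}.
$$

In the regime considered, $n$ is the filling per site to leading order. As in Ref. [2], we vary $K$ at fixed flux, keeping $J$, $U$ and $n$ fixed. A *ground state* is a translation-invariant state of the infinite ladder with minimal energy per rung. Every thermodynamic limit of spatially averaged finite-ladder ground states is of this kind.

Three observables characterize the phases. The first two are

$$
j_C=\big\langle iJ(e^{-i\phi/2}a_l^\dagger a_{l+1}-e^{i\phi/2}b_l^\dagger b_{l+1})+\text{h.c.}\big\rangle,\qquad
\nu=\frac{\langle(a_l^\dagger-b_l^\dagger)(a_l-b_l)\rangle}{8nt^2}.
$$

The chiral current $j_C$ has the saturated value $4Jn\sin(\phi/2)\simeq4Jn$. The quantity $\nu$ measures the vortex density, since each vortex contributes one to its sum over rungs, to leading order in $t$. The third observable is the Bragg weight of the rung current $\hat j^\perp_l=iK(a_l^\dagger b_l-b_l^\dagger a_l)$,

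$$
S_q=\lim_{r\to\infty}\frac1{(4Jnr)^2}\sum_{l,l'=1}^r e^{2\pi i(l-l')/q}\langle \hat j^\perp_l\hat j^\perp_{l'}\rangle .
$$

A positive $S_q$ means true long-range order, and hence spontaneously broken translation symmetry.

The period is selected by the numbers

$$
c_1=c_2=4,\qquad c_3=\frac94-\frac1\Gamma,\qquad c_{d+1}=\frac{c_d}{2}-\frac{c_{d-1}}{4\Gamma}\quad(d\ge3).\tag{2}
$$

There are thresholds $0=\Gamma_2<\Gamma_3<\Gamma_4<\dots$, converging to $4$, such that $c_q$ is the first non-positive term, and is negative, exactly when $\Gamma_{q-1}<\Gamma<\Gamma_q$. The first thresholds are $\Gamma_3=4/9$, $\Gamma_4=4/3$ and $\Gamma_5=(7+\sqrt{33})/6$.

**Theorem.** *Fix $q\ge3$, $\Gamma\in(\Gamma_{q-1},\Gamma_q)$ and an accuracy $\eta>0$. For every sufficiently small $t>0$ there are $\delta>0$ and $n_0$ with the following property. For each $n\ge n_0$ there is a coupling $K_c$, with $|K_ct/J-1|<\eta$, such that:*

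1. *The ground-state energy per rung is not differentiable in $K$ at $K_c$.*

2. *For all $K>K_c$, every ground state satisfies*
$$\nu<\eta,\qquad \Big|\frac{j_C}{4Jn}-1\Big|<\eta .$$

3. *For $(1-\delta)K_c<K<K_c$, every ground state satisfies*
$$\Big|\nu-\frac1q\Big|<\eta,\qquad\Big|\frac{j_C}{4Jn}-\Big(1-\frac2q\Big)\Big|<\eta,\qquad \Big|S_q-\frac{4}{q^2}\sin^2\frac\pi q\Big|<\eta .$$

The ideal gas has its threshold at $2J\sin(\phi/2)\tan(\phi/2)\simeq2J/t$. Interactions therefore halve the critical coupling and replace the kink in the chiral current by a jump. The theorem also shows that vortex lattices of every density $1/q$ with $q\ge3$ survive quantum fluctuations.

The mechanism is an oscillating force between vortices. A vortex reverses the leg currents on one plaquette and perturbs both the relative phase and the density nearby. We show that two vortices at distance $d$ interact with energy $2nJ\,t^{2d-1}[c_d+O(t^2)]$. The Josephson ladder corresponds to frozen density, $\Gamma=\infty$, where all $c_d$ are positive. For $\Gamma<4$ the coupled phase and density tails oscillate, and the first attractive distance fixes the period. That such an attraction makes a commensurate transition discontinuous is the general principle of Fisher and Szpilka [10]. We control the classical problem by continuation from a decoupled limit [11] and by an effective potential [12].

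The main difficulty is the quantum problem. The ladder is expected to be gapless and has complex hopping amplitudes, so the usual perturbative and reflection-positivity methods are not available. The quantum Peierls argument of Yin and Lucas [13] allows gaplessness, but it needs a macroscopic energy barrier, whereas a domain wall in a ladder has finite energy. We combine coherent states [14] with the IMS localization formula [15] on all dyadic scales. If a long block has an order parameter intermediate between the classical values, a weak measurement finds a block of half the length with the same property. The energy costs of these measurements are summable. The search ends in a block of fixed length, which must contain a classical domain wall. Intermediate values thus cost an energy that does not decrease with the block length, and this forces both the jump and the long-range order.

In conclusion, the interacting flux ladder has an infinite sequence of first-order Meissner–vortex transitions, labelled by the period of the emerging crystal. The result is asymptotic. We give no numerical values for the required $t$ and $n_0$, and we do not cover the flux $\pi/2$ used in Ref. [2]. On the Meissner side we bound the vortex density by $\eta$, but we do not prove uniqueness of the ground state. The theorem says nothing about $\Gamma\ge4$, where all $c_d$ are positive and continuous vortex entry is expected.

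# Supplementary Information

## S1: Coherent-state representation

Put $\varepsilon=t^2$ and $k=Kt/J$. The Husimi distribution of a state is the law of the outcomes $z_l=(z_l^a,z_l^b)\in\mathbb C^2$ of a measurement in the coherent states with amplitudes $\sqrt n\,z_l$. We write $\mathbb E$ for its expectation and consider only states with finite fourth moments. Define

$$
w(z)=\frac{|z^a-z^b|^2}{2\varepsilon},\qquad V(z)=k\,w(z)+\frac{\Gamma}{4\varepsilon^2}\sum_{\alpha=a,b}(|z^\alpha|^2-1)^2,
$$

$$
h_k(z,z')=-\frac1t\,\mathrm{Re}\big(e^{-i\phi/2}\bar z^az'^a+e^{i\phi/2}\bar z^bz'^b\big)+\frac{V(z)+V(z')}2-e_M .
$$

The Meissner configuration $\zeta^M$ is constant, with $z^a=z^b=[1+2\varepsilon^2\sin t/(\Gamma t)]^{1/2}$. We choose $e_M$ so that $h_k(\zeta^M,\zeta^M)=0$. Neither $\zeta^M$ nor $e_M$ depends on $k$.

Husimi moments are antinormally ordered. For one mode with number operator $\hat N$,

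$$
\mathbb E|z|^2=\frac{\langle\hat N+1\rangle}{n},\qquad \mathbb E|z|^4=\frac{\langle(\hat N+1)(\hat N+2)\rangle}{n^2}.
$$

With our choice of $\mu$, it follows that $\langle H\rangle/(2nJt)$ equals $\mathbb E\sum_lh_k(z_l,z_{l+1})$, apart from a term $V/2$ at each end and a constant affine in $k$. Let $e(k)$ be the ground-state energy per rung in these units, with the constant removed.

The minimal energy $E_L$ of an open ladder is subadditive, because a bond joining two ladders has zero mean after averaging over their relative phase. Hence $E_L/L\to e$ and $E_L\ge Le$. The function $e$ is concave. In any ground state, $\mathbb Eh_k=e(k)$ and $\mathbb Ew$ is a supergradient of $e$ at $k$. Moreover

$$
\nu=\tfrac14\mathbb Ew-\frac1{4n\varepsilon}.\tag{S1}
$$

We use three standard facts.

- **(F1)** Conditioning on the outcomes of some rungs leaves the Husimi distribution of a quantum state on the other rungs.
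- **(F2)** A coherent state has a Gaussian Husimi distribution of variance $1/n$. At fixed $t$, replacing a prescribed bounded value $z_l$ by the corresponding coherent state therefore changes $\mathbb E\sum h_k$ by $O(1/n)$.
- **(F3)** Let $\hat N_l=(a_l^\dagger-b_l^\dagger)(a_l-b_l)/2$. The joint law of the variables $n\varepsilon\,w(z_l)$ is obtained by measuring the $\hat N_l$ and then drawing independent Gamma variables of shapes $N_l+1$.

## S2: Reduction to vortex patterns

In S2 and S3, $k\in[0.9,1.1]$, $t$ is small, and the positive constants $c,C$ depend only on $\Gamma$ and $q$.

Write $|z^\alpha|=1+\varepsilon\xi_\alpha$ and $\arg(z^a/z^b)=2tY\in(-\pi,\pi]$, with $Y=0$ if the argument is undefined. Put $X=(Y,\xi_a,\xi_b)$. On a bond, let $\Delta=1+Y'-Y$ and $P_\alpha=|z^\alpha z'^\alpha|$, and let $\vartheta$ be the increment of the phase common to both legs. The hopping term is

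$$
-\frac1t\mathrm{Re}\Big\{e^{i\vartheta}\big[(P_a+P_b)\sin t\Delta-i(P_a-P_b)\cos t\Delta\big]\Big\}=-B\cos(\vartheta-\vartheta_{\rm opt}),
$$

$$
B=\frac1t\sqrt{(P_a-P_b)^2+4P_aP_b\sin^2t\Delta}.\tag{S2}
$$

The angles $\vartheta$ on different bonds are independent. Optimizing them gives the *reduced energy* $\sum(V-B-e_M)$. A bond with $\Delta<0$ is called a *vortex*.

**Large fields.** We have

$$
V\ge c|X|^2,\qquad B\le C\big(1+\sqrt V+\sqrt{V'}\big).
$$

For the first bound, the interaction controls $\xi_a$ and $\xi_b$. The term $kw$ controls $Y$ if both moduli exceed $1/2$, and otherwise $V\ge c\varepsilon^{-2}$. For the second bound, use $|\sin t\Delta|\le t|\Delta|$ if all four moduli are at most $2$, and $B\le(P_a+P_b)/t$ otherwise.

Consequently there is a large constant $R$ with the following property. Replacing all rungs with $V>R$ by Meissner rungs lowers the reduced energy by at least half of their total $V$. After this replacement $|X_l|\le R'$, for a constant $R'\ge3$.

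**Small fields.** Let $V_0(X)=2kY^2+\Gamma(\xi_a^2+\xi_b^2)$. For $|X|,|X'|\le R'$, Eq. (S2) gives

$$
\tfrac12(V+V')-B=\tfrac12(V_0+V_0')-2|\Delta|+O(t).\tag{S3}
$$

If also $\pm\Delta\ge1/4$, the remainder has the form $\varepsilon f_\pm(X,X')$, with $f_\pm$ smooth in all variables down to $\varepsilon=0$. At $\varepsilon=0$,

$$
f_+=\frac{\Delta^3}3-\Delta(\xi_a+\xi_b+\xi_a'+\xi_b')-\frac{(\xi_a+\xi_a'-\xi_b-\xi_b')^2}{4\Delta}+\text{one-rung terms}.\tag{S4}
$$

Using a fixed cutoff, extend $f_\pm$ to compactly supported functions with uniformly bounded derivatives. For $v\in[0,1]^{\mathbb Z}$ define

$$
\mathcal E_v(X)=\sum_l\Big[V_0(X_l)-2(1-2v_l)\Delta_l+\varepsilon\big((1-v_l)f_++v_lf_-\big)(X_l,X_{l+1})-e_M\Big].
$$

Suppose that $v$ is the indicator of the vortices of $X$ and that $|X_l|\le R'$ for all $l$. Then $\mathcal E_v(X)$ equals the reduced energy, up to an error $O(t)$ for each bond with $|\Delta_l|<1/4$.

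The stationarity equation of $\mathcal E_v$ is a contraction on bounded sequences. Its unique solution is

$$
X_l(v)=\big((v_l-v_{l-1})/k,\,0,\,0\big)+O(\varepsilon).\tag{S5}
$$

In particular, $X(0)$ is the Meissner configuration. The Hessian is the on-site matrix $\mathrm{diag}(4k,2\Gamma,2\Gamma)$ plus $\varepsilon$ times a bounded block-tridiagonal matrix. By the Neumann series, its inverse has blocks bounded by $C(C\varepsilon)^{|l-l'|}$. The influence of $v_y$ on $X_l(v)$ therefore decays by a factor $C\varepsilon$ per rung.

For finitely supported $v$, put $F(v)=\mathcal E_v(X(v))$. Uniform convexity gives

$$
\mathcal E_v(X)\ge F(v)+c\sum_l|X_l-X_l(v)|^2\tag{S6}
$$

whenever $X-X(0)$ is summable.

## S3: Interaction between vortices

By stationarity, $\partial F/\partial v_x$ equals

$$
g_x=4\Delta_x+\varepsilon(f_--f_+)(X_x,X_{x+1})
$$

evaluated at $X(v)$. This expression makes sense for infinite patterns as well. Differentiating again gives, for $x\ne y$ and any background pattern,

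$$
\frac{\partial g_x}{\partial v_y}=-\nabla g_x\cdot\mathrm{Hess}^{-1}\nabla g_y,\qquad\Big|\frac{\partial g_x}{\partial v_y}\Big|\le C(C\varepsilon)^{|x-y|-1}.\tag{S7}
$$

Adding a vortex at $x$ costs $\int_0^1g_x\,dv_x$. By Eq. (S5), a single vortex has energy $\epsilon_1=4(1-1/k)+O(\varepsilon)$.

**Lemma 1.** *For $k=1+O(\varepsilon)$ and $d\le q$, two vortices at distance $d$ have interaction energy $c_d\varepsilon^{d-1}+O(\varepsilon^d)$.*

*Proof.* Let $y=x+d$, and let only $v_x$ and $v_y$ be nonzero. The interaction is the integral of $\partial g_x/\partial v_y$ over $(v_x,v_y)\in[0,1]^2$. At order $\varepsilon^{d-1}$, the only term of the Neumann series is the straight path from rung $x+1$ to rung $y$. The $Y$-components of $\nabla g_x$ and $\nabla g_y$ at these two rungs are $4$ and $-4$.

By Eq. (S4), the combination $\xi_a-\xi_b$ decouples at $\xi=0$. In the coordinates $(Y,\xi)$ with $\xi_a=\xi_b=\xi$, the inverse on-site Hessian and the mixed derivative of $f_+$ are, to leading order,

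$$
G=\begin{pmatrix}\frac14&0\\0&\frac1{4\Gamma}\end{pmatrix},\qquad \partial_X\partial_{X'}f_+=\begin{pmatrix}-2\Delta&2\\-2&0\end{pmatrix}.
$$

Each bond of the path therefore contributes a factor $\varepsilon T(\Delta)$, where

$$
T(\Delta)=-(\partial_X\partial_{X'}f_+)\,G=\begin{pmatrix}\Delta/2&-1/(2\Gamma)\\1/2&0\end{pmatrix}.
$$

This gives

$$
\frac{\partial g_x}{\partial v_y}=4\varepsilon^{d-1}\big[T(\Delta_{x+1})\cdots T(\Delta_{y-1})\big]_{11}+O(\varepsilon^d).
$$

By Eq. (S5), the leading value of $\Delta$ along the path is $1$, increased by $v_x$ on the first bond and by $v_y$ on the last. Integration gives $c_1=4$, $c_2=4[T(2)]_{11}=4$, and

$$
c_d=4\big[T(\tfrac32)\,T(1)^{d-3}\,T(\tfrac32)\big]_{11}\qquad(d\ge3).
$$

Thus $c_3=\frac94-\frac1\Gamma$ and $c_4=\frac98-\frac3{2\Gamma}$, in agreement with Eq. (2). The matrix $T(1)$ has trace $1/2$ and determinant $1/(4\Gamma)$, so the Cayley–Hamilton theorem gives the rest of the recurrence. ∎

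**The thresholds.** The ratios $x_d=c_d/c_{d-1}$ obey

$$
x_3=\frac9{16}-\frac1{4\Gamma},\qquad x_{d+1}=\frac12-\frac1{4\Gamma x_d}.
$$

At $\Gamma=4$, induction gives $x_d>1/4$ for all $d$. Suppose that $x_d$ vanishes at $\Gamma_d<4$ and increases beyond that point, as $x_3$ does with $\Gamma_3=4/9$. Then $x_{d+1}$ increases on $(\Gamma_d,\infty)$, starting from $-\infty$. It therefore has exactly one zero $\Gamma_{d+1}$ there, and $\Gamma_{d+1}<4$. For $\Gamma<4$ the characteristic roots of Eq. (2) are non-real, so $c_d$ cannot stay positive. Hence $\Gamma_d\to4$.

**Energy of a pattern.** From now on $c_1,\dots,c_{q-1}>0>c_q$. Let $I_\infty(k)$ be the cost of adding a vortex at $0$ to vortices at $-q,-2q,\dots$. It is continuous in $k$, and by Eq. (S7) it equals $\epsilon_1+O(\varepsilon^{q-1})$. It thus vanishes at some $k_*=1+O(\varepsilon)$. At $k=k_*$, Lemma 1 and Eq. (S7) give

$$
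\epsilon_1=|c_q|\varepsilon^{q-1}+O(\varepsilon^q).
$$

Build a finite pattern by adding its vortices from left to right. Let $d$ be the distance of the new vortex from its predecessor, with $d=\infty$ for the first. Call the new vortex *irregular* if $d\neq q$. Equation (S7) and Lemma 1 give its cost:

- For $d<q$, it is $\epsilon_1+c_d\varepsilon^{d-1}+O(\varepsilon^d)\ge c\,\varepsilon^{q-1}$. For $d=1$ it exceeds $3$.
- For $d>q$, it is $\epsilon_1+O(\varepsilon^q)\ge c\,\varepsilon^{q-1}$.
- If exactly the last $j\ge1$ spacings equal $q$, it differs from $I_\infty=0$ by at most $C(C\varepsilon)^{jq}$.

The terms of the third kind sum to $O(\varepsilon^q)$ per irregular vortex. With $N_{\rm irr}$ irregular vortices and $N_{\rm adj}$ adjacent pairs, we obtain

$$
F(v)\ge c\,\varepsilon^{q-1}N_{\rm irr}+2N_{\rm adj}.\tag{S8}
$$

A train of equally spaced vortices with spacing $q$ has energy bounded uniformly in its length. The infinite $q$-periodic pattern therefore has zero energy per period.

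## S4: Classical coexistence

Let $\zeta^V$ be the configuration $X(v)$ of the $q$-periodic pattern at $k_*$, with optimal angles $\vartheta$. By Eq. (S5), the cutoffs in $f_\pm$ play no role for it. The *ground configurations* are $\zeta^M$, $\zeta^V$, and their translates and global phase rotations. Let $\mathcal G\subset\mathbb C^4$ be the compact set of their bonds $(\zeta_l,\zeta_{l+1})$, and let $D(z,z')$ be the distance to $\mathcal G$.

From here on $t$ is fixed and small. Constants may depend on $t$, but not on $n$ or on any length that grows.

**Lemma 2.** *There is a measurable, phase-invariant function $u$, with $|u|\le C(1+|z|^4)$, such that*

$$\tilde h(z,z')=h_{k_*}(z,z')+u(z)-u(z')$$

*has the following properties.*

- *(a) $\tilde h\ge cD^4$, and $\tilde h=0$ on $\mathcal G$.*
- *(b) A sequence whose bonds all lie in $\mathcal G$ is part of a ground configuration.*
- *(c) $\tilde h(\bar z',\bar z)=\tilde h(z,z')$. Conjugation fixes $\zeta^M$ and permutes the rungs of $\zeta^V$ up to phases.*
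- *(d) If $z$ tends to a rung $\zeta_l$ of a ground configuration, then $\tilde h(\zeta_{l-1},z)$ and $\tilde h(z,\zeta_{l+1})$ tend to zero.*

*Proof.* Take a configuration in which all but finitely many bonds are Meissner bonds. Replace its large rungs as in S2, and let $v$ be the resulting vortex pattern.

Consider a bond with $|\Delta_l|<1/4$. Either it belongs to an adjacent pair of vortices, or Eq. (S5) gives $|\Delta_l|\ge3/4$ in $X(v)$. In the second case $X$ differs from $X(v)$ by a fixed amount on that bond. In both cases Eqs. (S6) and (S8) absorb its $O(t)$ error. Hence

$$
\sum h_{k_*}\ge\frac12\sum_{\rm replaced}V+\sum B\,[1-\cos(\vartheta-\vartheta_{\rm opt})]+c\sum_l|X_l-X_l(v)|^2+cN_{\rm irr}.\tag{S9}
$$

At most $2N_{\rm irr}$ vortices have a spacing other than $q$ on one of their two sides. On any interval free of these, $v$ is either zero or a translate of the periodic pattern. By exponential locality, the squared distances of the bonds of $X(v)$ from ground bonds sum to at most $CN_{\rm irr}$.

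On bonds that do not touch a replaced rung, $D$ is bounded. On those close to a ground bond in the variables $X$, the coefficient $B$ is also bounded below. The last three terms of Eq. (S9) therefore control the sum of $D^2$, and hence of $D^4$, over the untouched bonds. On the other bonds, $D^4\le C(V+V')$ is controlled by the first term. Thus

$$
\sum h_{k_*}\ge c\sum D^4.\tag{S10}
$$

Define $u(z)$ as the infimum of $\sum(h_{k_*}-cD^4)$ over finite paths from a phase rotation of $\zeta^M$ to $z$. It is phase invariant and upper semicontinuous. The one-bond path gives an upper bound on $u$. Closing any path at $\zeta^M$ and using Eq. (S10) gives a lower bound:

$$
-h_{k_*}(z,\zeta^M)\le u(z)\le h_{k_*}(\zeta^M,z).
$$

Extending a path by one bond gives $\tilde h\ge cD^4$. The sum of $\tilde h$ over one period of a ground configuration is zero, so each term vanishes. This proves (a).

For (b), it suffices to show that $\zeta^M,\zeta^V_1,\dots,\zeta^V_q$ are distinct up to phases. If two coincided, bonds of $\mathcal G$ would form a cycle, up to a phase, with one vortex and length different from $q$. Repeat this cycle many times and attach Meissner tails. By (a) the energy stays bounded while $N_{\rm irr}$ diverges, which contradicts Eq. (S9).

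For (c), note that $h_k(\bar z',\bar z)=h_k(z,z')$. The conjugated mirror image of $\zeta^V$ thus has zero energy per period, and by (a) its bonds lie in $\mathcal G$. So $D$ has the same symmetry, and the statement about conjugation follows. Replacing $u(z)$ by $[u(z)-u(\bar z)]/2$ symmetrizes $\tilde h$ and preserves (a).

The two quantities in (d) are nonnegative. Their sum does not contain $u(z)$, so it is continuous in $z$, and it vanishes at $z=\zeta_l$. ∎

## S5: Energy of a quantum segment

Let $s=|k-k_*|+1/n$ be small. For a segment $I$ of consecutive rungs, define

$$
p(z,z')=h_k(z,z')+u(z)-u(z')-e(k),\qquad Q_I=\sum_{\text{bonds in }I}p .
$$

Since $w\le C(1+D^2)$, Lemma 2(a) gives $e(k)\ge-Cs$. The Meissner coherent state gives $e(k)\le C/n$. Therefore

$$
p\ge cD^4-Cs.\tag{S11}
$$

Every ground state has $\mathbb Ep=0$, and hence $\mathbb EQ_I=0$.

**Lemma 3.** *There is a function $\gamma(s)$, tending to zero with $s$, such that $\mathbb EQ_I\ge-\gamma(s)$ for every segment and every state.*

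*Proof.* Fix $\gamma>0$. Let $\tau_L$ be the infimum of $\mathbb EQ_I$ over segments of $L$ rungs whose end rungs take prescribed values $z,z'$ and whose interior is in any quantum state. By (F1), it suffices to show that $\tau_L\ge-\gamma$ for all $L$ when $s$ is small.

Suppose not, and let $L$ be the smallest length with $\tau_L<-\gamma$. By Eq. (S11), $L\ge3$. Choose $z$, $z'$ and an interior state with $\mathbb EQ_I<-\gamma$.

If $p(z,\cdot)$ were nonnegative, dropping the first bond and conditioning on the second rung would give $\tau_{L-1}<-\gamma$. So $p(z,\cdot)$ is negative somewhere. By Eq. (S11), $z$ is then within $Cs^{1/4}$ of a rung of a ground configuration. The same holds for $z'$.

The conjugated mirror image of this segment runs from $\bar z'$ to $\bar z$, and it has the same $\mathbb EQ_I$. By Lemma 2(c), we can connect $z'$ to a phase rotation of $\bar z'$ through at most $q$ rungs of a ground configuration. By Lemma 2(a) and (d), the connecting bonds contribute $o(1)$ as $s\to0$. In the same way we connect $\bar z$ to a phase rotation of $z$.

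Now concatenate $j$ copies of the segment and its mirror image, rotating phases as needed. Replace all prescribed rungs by coherent states, using (F2). The functions $u$ telescope. We obtain a quantum state of an open ladder of some length $L'$, with energy at most

$$
L'e+j\,[-2\gamma+o(1)]+O(1).
$$

For small $s$ and large $j$, this contradicts $E_{L'}\ge L'e$. ∎

## S6: Block averages

Let $m_0=1+\max_{\mathcal G}w$, and set

$$
\hat m_l=\min\big(\hat N_l/(n\varepsilon),\,m_0\big),\qquad m(z)=\min\big(w(z),m_0\big).
$$

The operators $\hat m_l$ commute. In the coupling (F3), the mean of $|m(z_l)-\hat m_l|$ is at most $Cn^{-1/2}$ in every state.

Fix $q$-periodic real weights $\lambda_l$. For a block $W$ whose length is a multiple of $q$, define

$$
\hat M_W=\frac1{|W|}\sum_{l\in W}\lambda_l\hat m_l .
$$

Let $\mathcal A$ be the finite set of values that the corresponding classical average takes on ground configurations. It does not depend on $W$.

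**Lemma 4.** *Fix $\theta>0$ and a sufficiently large multiple $r_0$ of $q$. There is $\kappa>0$ such that the following holds for all small $s$. Let $W$ have length $2^jr_0$, with any $j\ge0$, and lie in the interior of $I$. Then every state supported on $\mathrm{dist}(\hat M_W,\mathcal A)\ge2\theta$ has $\mathbb EQ_I\ge\kappa$.*

*Proof.* Put $\theta_{r_0}=\theta$ and $\theta_{2r}=\theta_r+2r^{-1/4}$. For large $r_0$, all $\theta_r\le2\theta$.

*Smallest scale.* Let $|W|=r_0$, and let the state be supported on $\mathrm{dist}(\hat M_W,\mathcal A)\ge\theta$. For large $n$, the classical average lies at distance at least $\theta/2$ from $\mathcal A$ with Husimi probability at least $1/2$. On this event, compactness and Lemma 2(b) bound $\sum_WD^4$ below by a positive constant. Apply Eq. (S11) inside $W$, and Lemma 3 to the two remaining parts of $I$. For small $s$ this gives $\mathbb EQ_I\ge2\kappa$, with $\kappa>0$ independent of $s$ and $I$.

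*Doubling.* Let $\Lambda_r$ be the infimum of $\min(\mathbb EQ_I,2\kappa)$ over all $I$, all interior blocks $W$ of length $r$, and all states supported on $\mathrm{dist}(\hat M_W,\mathcal A)\ge\theta_r$. We have shown that $\Lambda_{r_0}=2\kappa$.

Take a unit vector $\psi$ admissible for a block $W$ of length $2r$. We may assume $\mathbb EQ_I\le2\kappa$. Equation (S11) and Lemma 3 then give

$$
\sum_{l}\mathbb E\big(1+|z_l|^4\big)\le Cr,\tag{S12}
$$

where the sum covers $W$ and its two neighbouring rungs.

Work in the Fock basis of bonding and antibonding modes, where all $\hat m_l$ are diagonal. Let $M_x$, $x=0,\dots,r$, be the averages over the consecutive sub-blocks of length $r$. They satisfy

$$
|M_{x+1}-M_x|\le C/r,\qquad M_W=\tfrac12(M_0+M_r).
$$

Some $M_x$ is therefore within $C/r$ of $M_W$. It follows that at least $c\,r^{3/4}$ of the $M_x$ are within $r^{-1/4}$ of $M_W$.

Define $\omega_x$ to be $0$ if $\mathrm{dist}(M_x,\mathcal A)\le\theta_r$, to be $1$ if this distance is at least $\theta_r+r^{-1/4}$, and to be linear in between. On the support of $\psi$ we have $\sum_x\omega_x^2\ge c\,r^{3/4}$. On that support, put

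$$
\chi_x=\omega_x\Big/\Big(\sum_y\omega_y^2\Big)^{1/2}.
$$

Let $\hat Q$ be the quadratic form with $\langle\hat Q\rangle=\mathbb EQ_I$. Since $\sum_x\chi_x^2=1$, the IMS identity holds:

$$
\sum_x\langle\chi_x\psi|\hat Q|\chi_x\psi\rangle-\langle\psi|\hat Q|\psi\rangle=-\frac12\sum_{N,N'}\overline{\psi(N)}\,\hat Q_{NN'}\,\psi(N')\sum_x\big[\chi_x(N)-\chi_x(N')\big]^2 .\tag{S13}
$$

Here $N,N'$ label Fock configurations. The terms containing $u$ act only on the end rungs of $I$, and drop out. The remaining terms that contribute are $O(r)$ monomials of degree at most four in $a/\sqrt n$, $b/\sqrt n$ and their adjoints, with bounded coefficients.

Each monomial changes at most two of the $N_l$, each by at most two. It therefore changes each $\omega_x$ by at most $Cr^{1/4}/(nr)$, and so

$$
\sum_x\big[\chi_x(N)-\chi_x(N')\big]^2\le\frac{4(r+1)}{c\,r^{3/4}}\Big(\frac{Cr^{1/4}}{nr}\Big)^2\le\frac{C}{n^2r^{5/4}} .
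$$

Each monomial is a weighted shift in the Fock basis. By the Cauchy–Schwarz inequality and Eq. (S12), the sum of $|\psi(N)\hat Q_{NN'}\psi(N')|$ over the contributing terms is at most $Cr$.

After normalization, each nonzero $\chi_x\psi$ is admissible at scale $r$. Hence

$$
\Lambda_{2r}\ge\Lambda_r-\frac{C}{n^2r^{1/4}} .
$$

The losses are summable over $r=2^jr_0$. For large $n$, all $\Lambda_r\ge\kappa$. ∎

**Corollary.** *For small $s$, in every ground state and for all the blocks of Lemma 4,*

$$
\mathrm{Prob}\big(\mathrm{dist}(\hat M_W,\mathcal A)\ge3\theta\big)\le\theta.\tag{S14}
$$

*Proof.* Choose Lipschitz functions of $\hat M_W$ with $\chi_0^2+\chi_1^2=1$, where $\chi_1=0$ at distance at most $2\theta$ from $\mathcal A$ and $\chi_1=1$ at distance at least $3\theta$. The error in Eq. (S13) is now at most $C/(n^2\theta^2|W|)$. Lemmas 3 and 4 give

$$
0=\mathbb EQ_I\ge\kappa\langle\chi_1^2\rangle-\gamma(s)-\frac{C}{n^2\theta^2}.
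$$

For small $s$ this yields $\langle\chi_1^2\rangle\le\theta$. ∎

## S7: The first-order transition

Take $\lambda_l=1$. Then $\mathcal A=\{0,\bar w\}$, where $\bar w=4/q+O(\varepsilon)$ is the mean of $w$ on $\zeta^V$. Fix $\theta\ll\bar w$. Choose $\delta$ and $1/n$ so small that the results above hold for $|k-k_*|\le3\delta$.

Consider a ground state at $k$, and a block $W$ of length $r=2^jr_0$. Let $I$ be $W$ with one rung added at each end. By Eq. (S14), some $A\in\mathcal A$ has $\mathrm{Prob}(|\hat M_W-A|<3\theta)\ge1/3$.

Localize the state with a Lipschitz function of $\hat M_W$ that equals $1$ within $3\theta$ of $A$ and vanishes beyond $4\theta$. Use Eq. (S13), and apply Lemma 3 to the complementary piece. The normalized localized state then satisfies $\mathbb EQ_I\le1$, uniformly in $r$.

By Eq. (S11), its mean value of $D^4$ per bond is at most $C(s+1/r)$. Since $0\le w-m\le CD^4$, its mean value $w_r$ of $(w+w')/2$ per bond is within $5\theta$ of $A$, for small $s$ and large $r$.

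Apply Lemma 3 to the same state at a nearby coupling $k'$:

$$
-\gamma\le1+(r+1)\big[(k'-k)\,w_r-e(k')+e(k)\big].
$$

Letting $r\to\infty$ along a subsequence shows that $e$ has a supergradient at $k$ within $5\theta$ of $0$ or of $\bar w$. Wherever it exists in the window $|k-k_*|<3\delta$, the derivative $e'(k)$ therefore lies within $5\theta$ of one of these two values.

Lemma 2(a) gives $e(k_*)\ge0$. The coherent states built on $\zeta^M$ and $\zeta^V$ give

$$
e(k)\le\min\{0,(k-k_*)\bar w\}+C/n .
$$

By concavity,

$$
e'(k)\ge\bar w-\frac{C}{n(k_*-k)}\quad(k<k_*),\qquad e'(k)\le\frac{C}{n(k-k_*)}\quad(k>k_*).
$$

The monotone function $e'$ must thus jump across the whole interval $(5\theta,\bar w-5\theta)$ at a single point $k_c=k_*+O(1/n)$. This proves part 1 of the theorem, with $K_c=Jk_c/t$.

Since $\mathbb Ew$ is a supergradient, every ground state satisfies

$$
\mathbb Ew\le5\theta\quad(k>k_c),\qquad|\mathbb Ew-\bar w|\le5\theta\quad(k_*-2\delta<k<k_c).\tag{S15}
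$$

Together with Eq. (S1), this gives the statements about $\nu$.

## S8: Chiral current and long-range order

Every ground state with $k\ge k_*-2\delta$ satisfies

$$
\mathbb ED^4\le C(\delta+1/n).\tag{S16}
$$

For $k\le k_*$ this follows from Eq. (S11) and $\mathbb Ep=0$. For $k\ge k_*$, comparison with the Meissner coherent state gives

$$
\mathbb E\tilde h+(k-k_*)\,\mathbb Ew=e(k)\le\frac Cn+\frac{k-k_*}{n\varepsilon},
$$

and $\mathbb Ew\ge1/(n\varepsilon)$ holds in every state.

Let $\Phi$ be a continuous function of $q+1$ consecutive rungs that grows at most quartically and vanishes on ground configurations. Compactness and Lemma 2(b) give $|\Phi|\le\theta+C_\theta\sum D^4$. For small $\delta$ and $1/n$, Eq. (S16) then implies

$$
\mathbb E|\Phi|\le2\theta.\tag{S17}
$$

**Chiral current.** We have $j_C/(4Jn)=\mathbb E\jmath$, where

$$
\jmath(z,z')=-\tfrac12\,\mathrm{Im}\big(e^{-i\phi/2}\bar z^az'^a-e^{i\phi/2}\bar z^bz'^b\big).
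$$

On ground configurations $e^{i\vartheta_{\rm opt}}=1-2v_l+O(t)$, so $\jmath=1-2v_l+O(t)$. Its means on $\zeta^M$ and $\zeta^V$ are therefore

$$
\jmath^M=1+O(t),\qquad\jmath^V=1-\frac2q+O(t).
$$

Apply Eq. (S17) to the average of $\jmath-\jmath^M-(\jmath^V-\jmath^M)\,w/\bar w$ over $q$ consecutive bonds. This gives

$$
\Big|\frac{j_C}{4Jn}-\jmath^M-(\jmath^V-\jmath^M)\frac{\mathbb Ew}{\bar w}\Big|\le2\theta .
$$

With Eq. (S15), both statements about $j_C$ follow.

**Long-range order.** Let $k_*-2\delta<k<k_c$. We apply Eq. (S14) with a common $r_0$ to $q+1$ choices of weights.

First take the indicators of the $q$ sublattices. Each sublattice average of $\hat m_l$ then lies, with probability $1-O(\theta)$, within $O(\theta)$ of the finite set $\mathcal B=\{0,w(\zeta^V_1),\dots,w(\zeta_q^V)\}$.

Next take weights for which $x\mapsto\sum_i\lambda_ix_i$ is injective on $\mathcal B^q$. For small $\theta$, it follows that with probability $1-O(\theta)$ the vector of sublattice averages is within $O(\theta)$ either of zero or of a cyclic shift of $(w(\zeta^V_l))_l$. By Eqs. (S15) and (S16), the first alternative has probability $O(\theta)$.

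Write $F_r[f]=r^{-1}\sum_{l=1}^re^{2\pi il/q}f(z_l)$, and let $\hat f$ be the value of $F_q[f]$ on $\zeta^V$. Using (F3) and $(w-m)^2\le CD^4$, we obtain

$$
\mathbb E|F_r[w]|^2=|\hat w|^2+O(\sqrt\theta)\qquad\text{for all }r=2^jr_0 .\tag{S18}
$$

The operator $\hat j^\perp_l/(4Jn)$ has Husimi symbol $k\,y(z_l)$, where $y(z)=-\mathrm{Im}(\bar z^az^b)/(2t)$. On $\zeta^V$, Eq. (S5) gives $y=v_l-v_{l-1}+O(\varepsilon)$ and $w=2(v_l+v_{l-1})+O(\varepsilon)$. Hence

$$
|\hat y|=\frac2q\sin\frac\pi q+O(\varepsilon),\qquad|\hat w|=\frac4q\cos\frac\pi q+O(\varepsilon)\ne0 .
$$

A translation multiplies $\hat y$ and $\hat w$ by the same phase. The function $\Phi=|F_q[y]-(\hat y/\hat w)F_q[w]|^2$ therefore vanishes on all ground configurations. By Eq. (S17) and convexity,

$$
\mathbb E\big|F_r[y]-(\hat y/\hat w)F_r[w]\big|^2\le2\theta .
$$

With Eq. (S18), this gives $\mathbb E|F_r[y]|^2=|\hat y|^2+O(\sqrt\theta)$ for all $r=2^jr_0$.

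On distinct rungs, the Husimi correlations of $ky$ equal the operator correlations of $\hat j^\perp/(4Jn)$. The diagonal terms contribute $O(1/r)$. The limit defining $S_q$ exists by Bochner's theorem, so it can be computed along $r=2^jr_0$:

$$
S_q=k^2|\hat y|^2+O(\sqrt\theta).
$$

The errors $O(t)$ and $O(\varepsilon)$ in the classical values have constants depending only on $\Gamma$ and $q$. We choose first $t$, then $\theta$, and finally $\delta$ and $1/n_0$ small enough that all errors are below $\eta$. This completes the proof of the theorem. ∎
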